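\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Lip}{\Lambda}
\newcommand{\cro}{\varrho}
\newcommand{\ve}{\varepsilon}
\newcommand{\lesi}{\lesssim}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CZO}{\mathrm{CZO}}
\newcommand{\HCZO}{\mathrm{HCZO}}
\newcommand{\bmo}{\mathrm{bmo}}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
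\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp cancellation conditions on endpoint spaces]{Sharp cancellation conditions for Calder\'on--Zygmund operators on Hermite and Schr\"odinger endpoint spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL=-\Delta+|x|^2$ on $\RR^n$. We characterise the Hermite--Calder\'on--Zygmund operators that are bounded on the Hardy space $h^p_\LL$, $0<p\le1$, and on the Lipschitz space $\Lip^s_\LL$, $s\ge0$. This closes the gap between the necessary and the sufficient conditions of Bui and Ly. Their necessary condition is sufficient exactly when the smoothness index is not an integer; otherwise it has to be strengthened by a logarithm. The order of kernel regularity that we use cannot be lowered, and on $h^p_\LL$ decay of the kernel can be replaced by a second testing condition. We prove the same characterisations, again for all $p$ and $s$, for Schr\"odinger operators with reverse H\"older potentials, with local solutions of $\LL^Mu=0$ in the role of polynomials.
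\end{abstract}

\maketitle

\section{Introduction}

This paper determines how much cancellation a Calder\'on--Zygmund operator needs in order to act on the Hardy and Lipschitz spaces of the Hermite operator, and of more general Schr\"odinger operators. Throughout, $0<p\le1$ and $s\ge0$ are linked by
$$s=n\big(\tfrac1p-1\big).$$

On the classical space $H^p(\RR^n)$ the requirement is that $T^*(x^\alpha)=0$ for $|\alpha|\le s$. On Goldberg's local spaces $h^p(\RR^n)$ exact vanishing is no longer needed. There, Dafni, Lau, Picon and Vasconcelos \cite{DLPV1,DLPV2} found a necessary and sufficient condition of Campanato type, which carries a logarithm when $s$ is an integer. Related results for twisted Hardy spaces are in \cite{Lau}.

For operators with a potential, $T1$ criteria were proved in \cite{BCFST,MSTZ,BLL} and more recently in \cite{Ky,DLT}. These test the operator on constants and concern the range $s<1$. Bui and Ly \cite{BL} asked for a theory covering small $p$ and large $s$ in the Hermite and Schr\"odinger settings. They gave one for the Hermite operator, in which the sufficient condition is stronger than the necessary one. We remove this loss, and then answer their question for Schr\"odinger operators.

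\bigskip
We begin with the Hermite operator $\LL=-\Delta+|x|^2$ and its critical radius $\cro(x)=(1+|x|)^{-1}$. The Hardy space $h^p_\LL$ is defined by the heat maximal function. Its dual is the Lipschitz space $\Lip^s_\LL$, where $\Lip^0_\LL=\bmo_\LL$ (see Section \ref{sec:spaces}).

\begin{Definition}[Calder\'on--Zygmund classes]\label{def:CZO}
Let $m\in\NN_0$, $\ve\in(0,1]$, and let $T$ be bounded on $L^2(\RR^n)$ with kernel $K$. We write $T\in\CZO_{(2)}(m,\ve)$ if $|K(x,y)|\lesi|x-y|^{-n}$ and
$$|\partial_2^\gamma K(x,y)-\partial_2^\gamma K(x,y')|\lesi\frac{|y-y'|^\ve}{|x-y|^{n+m+\ve}},\qquad|\gamma|=m,\quad|x-y|>2|y-y'|.$$
We write $T\in\CZO_{(1)}(m,\ve)$ if $T^*\in\CZO_{(2)}(m,\ve)$. The class $\HCZO_{(i)}(m,\ve)$ of \cite{BL} consists of those $T\in\CZO_{(i)}(m,\ve)$ for which, with $\sigma=m+\ve$,
\begin{equation}\label{eq:decay}
|K(x,y)|\lesi|x-y|^{-n}\Big(1+\frac{|x-y|}{\cro(y)}\Big)^{-\sigma}.
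\end{equation}
\end{Definition}

Fix a real $\chi\in C_0^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and put
$$u_{x_0,\alpha}(x)=(x-x_0)^\alpha,\qquad g_{x_0,\alpha}(x)=u_{x_0,\alpha}(x)\,\chi\Big(\frac{x-x_0}{\cro(x_0)}\Big).$$
The condition of Bui and Ly on an operator $S$ is
\begin{equation}\label{eq:BL}
\sup_{x_0\in\RR^n}\cro(x_0)^{\omega-|\alpha|}\|Sg_{x_0,\alpha}\|_{\Lip^\omega_\LL}<\infty,\qquad|\alpha|\le\omega.
\end{equation}
They show that boundedness of $T$ on $h^p_\LL$ implies \eqref{eq:BL} for $S=T^*$ and $\omega=s$. For the converse they need \eqref{eq:BL} for a non-integer $\omega>s$, together with $T\in\HCZO_{(2)}(\floor\omega,\ve)$ and $\floor\omega+\ve>s$. Their theorem for $\Lip^s_\LL$ has the same form, with $S=T$.

To state the exact condition, let $\PP(x_0)$ be the span of $\{u_{x_0,\alpha}:|\alpha|\le s\}$. For a ball $B$ with $r_B\le\cro_B$ and for $0<v\le1$, set
$$\osc_B(F)=\inf_{P\in\PP(x_B)}\Big(\fint_B|F-P|^2\Big)^{1/2},\qquad
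W_{\alpha,v}(B)=\begin{cases}\cro_B^{\,s-|\alpha|},&|\alpha|<s,\\[2pt] \big(\log(e\cro_B/r_B)\big)^{1/v},&|\alpha|=s.\end{cases}$$
We say that $S$ \emph{satisfies $C(s,v)$} if
\begin{equation}\label{eq:C}
\sup_{B:\,r_B\le\cro_B}W_{\alpha,v}(B)\,r_B^{-s}\osc_B(Sg_{x_B,\alpha})<\infty,\qquad|\alpha|\le s.
\end{equation}
Our first result applies to every Calder\'on--Zygmund operator of order greater than $s$, whether or not its kernel has extra decay.

\begin{Theorem}[Calder\'on--Zygmund operators on Hardy spaces]\label{thm:hardy}
Let $0<p\le1$ and $T\in\CZO_{(2)}(m,\ve)$ with $m+\ve>s$.
\begin{enumerate}[\upshape(a)]
\item $T$ is bounded on $h^p_\LL$ if and only if $T^*$ satisfies $C(s,p)$ and
\begin{equation}\label{eq:size}
\sup_{x_0\in\RR^n}\cro(x_0)^{-n-s-|\alpha|}\big\|T\big(u_{x_0,\alpha}\one_{B(x_0,\cro(x_0))}\big)\big\|_{h^p_\LL}<\infty,\qquad|\alpha|\le s.
\end{equation}
\item If $T\in\HCZO_{(2)}(m,\ve)$, then \eqref{eq:size} holds automatically. Thus $T$ is bounded on $h^p_\LL$ if and only if $T^*$ satisfies $C(s,p)$.
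\item If $s\notin\NN_0$, then in {\upshape(a)} and {\upshape(b)} one may replace $C(s,p)$ by \eqref{eq:BL} with $\omega=s$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Calder\'on--Zygmund operators on Lipschitz spaces]\label{thm:lip}
Let $s\ge0$ and $T\in\HCZO_{(1)}(m,\ve)$ with $m+\ve>s$. Then $T$ is bounded on $\Lip^s_\LL$ if and only if it satisfies $C(s,1)$. If $s\notin\NN_0$, this is also equivalent to \eqref{eq:BL} for $S=T$ and $\omega=s$.
\end{Theorem}

The logarithm, the difference between its two powers, and the restriction $m+\ve>s$ are all unavoidable.

\begin{Theorem}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item For each $s\in\NN_0$ there is an operator $T$, belonging with $T^*$ to all the classes $\HCZO_{(i)}(m,\ve)$, such that $T^*$ satisfies \eqref{eq:BL} with $\omega=s$, but $T$ is unbounded on $h^p_\LL$ and $T^*$ is unbounded on $\Lip^s_\LL$.
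\item For each integer $s\ge1$ there is an operator $T$ in all these classes such that $T^*$ is bounded on $\Lip^s_\LL$ but $T$ is unbounded on $h^p_\LL$.
\item If $s=m+\ve$, there is $T\in\HCZO_{(2)}(m,\ve)$ with $T^*\in\HCZO_{(1)}(m,\ve)$ such that \eqref{eq:size} holds and $T^*$ satisfies $C(s,p)$ and $C(s,1)$, but $T$ is unbounded on $h^p_\LL$ and $T^*$ is unbounded on $\Lip^s_\LL$.
\end{enumerate}
\end{Theorem}

We now pass to $\LL=-\Delta+V$, defined as a form sum, where $0\le V\in L^q_{\rm loc}(\RR^n)$ and $q>\max\{1,n/2\}$. We assume that there is a function $\cro:\RR^n\to(0,\infty)$ such that, for all $x,y\in\RR^n$ and $t,A>0$,
\begin{gather}
\cro(x)\lesi\cro(y)+|x-y|,\tag{A1}\\
\cro(x)^2\Big(\fint_{B(x,\cro(x))}V^q\Big)^{1/q}\lesi1,\tag{A2}\\
0\le e^{-t\LL}(x,y)\le C_A\,t^{-n/2}e^{-|x-y|^2/ct}\Big(1+\frac{\sqrt t}{\cro(y)}\Big)^{-A}.\tag{A3}
\end{gather}
These hold for the Hermite operator in every dimension \cite[Section 2]{BL}. They also hold, with Shen's critical radius, for every non-zero $V$ in the reverse H\"older class $RH_{n/2}$, $n\ge3$; see \cite{Sh,DZ1} and the summary in \cite[Section 2]{BLL}.

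When $V$ is rough, ordinary monomials are the wrong test functions: the identity operator can fail \eqref{eq:BL} (Remark \ref{rem:rough}). In Proposition \ref{prop:mono}, after multiplying $\cro$ by a small constant, we construct substitutes $u_{x_0,\alpha}$. They are asymptotic to $(x-x_0)^\alpha$ at $x_0$ and are annihilated by a power of $\LL$. We also construct compactly supported versions $g_{x_0,\alpha}$. With these functions, $\PP(x_0)$, $\osc_B$ and \eqref{eq:BL}--\eqref{eq:size} are defined as before. Regularity of order $\sigma$ for a kernel now means that
\begin{equation}\label{eq:reg}
\inf_{P\in\PP(x_B)}\|K(x,\cdot)-P\|_{L^\infty(B)}\lesi\frac{r_B^\sigma}{|x-x_B|^{n+\sigma}},\qquad r_B\le\cro_B,\quad x\notin4B.
\end{equation}

\begin{Theorem}[Schr\"odinger operators]\label{thm:schr}
Assume {\upshape(A1)--(A3)} and let $0<p\le1$. Let $T$ be bounded on $L^2(\RR^n)$, with a kernel satisfying \eqref{eq:reg} for some $\sigma>s$.
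\begin{enumerate}[\upshape(a)]
\item $T$ is bounded on $h^p_\LL$ if and only if $T^*$ satisfies $C(s,p)$ and \eqref{eq:size} holds.
\item If \eqref{eq:decay} holds as well, then so does \eqref{eq:size}, and $T^*$ is bounded on $\Lip^s_\LL$ if and only if it satisfies $C(s,1)$.
\item If $s\notin\NN_0$, then $C(s,p)$ and $C(s,1)$ may be replaced by \eqref{eq:BL} with $\omega=s$.
\end{enumerate}
\end{Theorem}

A condition that implies both kernel hypotheses, and does not mention the functions $u_{x_0,\alpha}$, is that for some $\sigma>s$
\begin{equation}\label{eq:Lreg}
|\LL_y^jK(x,y)|\lesi|x-y|^{-n-2j}\Big(1+\frac{|x-y|}{\cro(y)}\Big)^{-\sigma},\qquad0\le j\le\floor{s/2}+1.
\end{equation}
As in the works cited above, $L^2$ boundedness is assumed throughout. For $s<1$, the papers \cite{BLL,Ky} allow rougher kernels than we do.

The proofs rest on two-sided estimates for a function with the size of a molecule in terms of finitely many of its moments (Propositions \ref{prop:molH} and \ref{prop:molL}). The logarithm with power $1/p$, and the idea of detecting it by testing at every scale, come from \cite{DLPV1,DLPV2}. An extra condition at integer smoothness also occurs in the $T(P)$ theorem of Vasin and Doubtsov \cite{VD} for Zygmund spaces on domains. Cancellation against a single $\LL$-harmonic function was used for $p=1$ in \cite{DZ2,Pr}. Our Taylor formula follows the classical method for expanding solutions of elliptic equations \cite{Bers,CF}, and we produce atoms by finite propagation speed as in \cite{HLMMY,SY}. Along the way we obtain, for all $0<p\le1$ and all the potentials above, an atomic decomposition of $h^p_\LL$ in which each atom obeys only finitely many cancellation conditions.

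Section \ref{sec:spaces} develops the function spaces, and Section \ref{sec:proofs} contains the proofs of the four theorems. In Section \ref{sec:app} we apply them to pointwise multipliers and to pseudo-multipliers. The construction of the functions $u_{x_0,\alpha}$ is carried out in Appendix \ref{app}.

\bigskip
{\bf Notation:} A ball $B$ has centre $x_B$ and radius $r_B$, and $\cro_B=\cro(x_B)$. We put $U_0(B)=B$ and $U_j(B)=2^jB\setminus2^{j-1}B$ for $j\ge1$. We write $\ip{f,g}=\int fg$, and $T^*$ is the transpose for this pairing. That $T$ has kernel $K$ means that $Tf(x)=\int K(x,y)f(y)\,dy$ for compactly supported $f\in L^2$ and almost every $x$ outside the support of $f$. On open subsets of $\RR^n$, $\LL$ acts on bounded functions in the sense of distributions. We fix
$$k=\floor s,\qquad\tau=\tfrac12(s+k+1),\qquad N=\floor{s/2}+1,\qquad M=k+n+1.$$
Thus $s<\tau<k+1\le2N\le2M$ and $2M>s+k+n/2$.

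\section{Hermite and Schr\"odinger endpoint spaces}\label{sec:spaces}

We treat two settings at once. In the \emph{Hermite setting}, $V=|x|^2$, and $\cro$, $u_{x_0,\alpha}$, $g_{x_0,\alpha}$ are the explicit functions of the introduction. In the \emph{Schr\"odinger setting} we assume only (A1)--(A3), which are preserved when $\cro$ is multiplied by a small constant.

We use three standard consequences of the Gaussian bound. First, the kernel of $(t\LL)^je^{-t\LL}$ has a Gaussian bound; composing with $e^{-t\LL/2}$, we see that its modulus satisfies the upper bound in (A3). Second, for every even Schwartz function $\Xi$,
\begin{equation}\label{eq:2infty}
\|\Xi(R\sqrt\LL)h\|_\infty\lesi R^{-n/2}\|h\|_2.
\end{equation}
Third, if $\Xi$ is even and $\widehat\Xi\in L^1$ is supported in $[-c,c]$, then $\Xi(R\sqrt\LL)$ enlarges supports by at most $cR$. For the last two facts see \cite[Section 2]{SY}.

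Fix a real even function $\Phi$ with $\widehat\Phi\in C_0^\infty(-1,1)$ and $\Phi(\lambda)=1+O(\lambda^{2M})$ at $0$. Put
$$\Psi(\lambda)=\frac{1-\Phi(\lambda)}{\lambda^{2M}},\qquad\Theta(\lambda)=\frac{\Phi(\lambda)-\Phi(2\lambda)}{\lambda^{2M}}.$$
By the Paley--Wiener theorem, $\widehat\Psi$ is a bounded function supported in $[-1,1]$, and $\Theta$ is a Schwartz function with $\widehat\Theta$ supported in $[-2,2]$.

\subsection{Generalised monomials}
We drop the subscript $x_0$ when the centre is clear.

\begin{Proposition}[Generalised monomials]\label{prop:mono}
In the Schr\"odinger setting, replace $\cro$ by a sufficiently small constant multiple. Then $\cro(y)\sim\cro(x)$ for $|x-y|\le8\cro(x)$, and there are real functions $u_\alpha=u_{x_0,\alpha}$ on $B(x_0,4\cro(x_0))$, $|\alpha|\le k$, with the following properties, uniformly in $x_0$ and in $B=B(x_0,R)$, $0<R\le\cro(x_0)$.
\begin{enumerate}[\upshape(i)]
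\item $|u_\alpha(x)|\lesi|x-x_0|^{|\alpha|}$, and $\big(\fint_B|\sum c_\alpha u_\alpha|^2\big)^{1/2}\sim\sum|c_\alpha|R^{|\alpha|}$ for all scalars $c_\alpha$.
\item If $|(R^2\LL)^j\psi|\le1$ on $B$ for $0\le j\le N$, then there are $c_\alpha$ with $|c_\alpha|\lesi R^{-|\alpha|}$ and
$$\Big|\psi(x)-\sum_{|\alpha|\le k}c_\alpha u_\alpha(x)\Big|\lesi\Big(\frac{|x-x_0|}R\Big)^\tau,\qquad x\in B.$$
\item There is $\phi_{\alpha,R}\in D(\LL^M)$, equal to $u_\alpha$ on $B$ and vanishing outside $4B$, with $\|(R^2\LL)^j\phi_{\alpha,R}\|_\infty\lesi R^{|\alpha|}$ for $0\le j\le M$.
\end{enumerate}
In the Hermite setting all of this holds for the ordinary monomials, with $\cro$ unchanged.
\end{Proposition}

\begin{proof}
The Schr\"odinger setting is treated in Appendix \ref{app}. In the Hermite setting, the comparability of $\cro$ and (i) are clear, and (iii) holds with $\phi_{\alpha,R}=u_\alpha\chi((\cdot-x_0)/R)$. For (ii), rescale $B$ to the unit ball. The new potential $R^2|x_0+Rx|^2$ and its derivatives are uniformly bounded there. Since $\tau<2N$, interior elliptic regularity bounds $\psi$ in $C^\tau(B(0,\frac12))$. Taylor's formula gives (ii) on that ball, and on the rest of the unit ball the estimate is trivial.
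\end{proof}

In both settings we put $g_\alpha=g_{x_0,\alpha}=\phi_{\alpha,\cro(x_0)}$.

\subsection{Hardy spaces and a sharp molecular estimate}
Let $\MM_\LL f=\sup_{t>0}|e^{-t\LL}f|$.

\begin{Definition}[Hardy spaces]
The space $h^p_\LL$ is the completion of $\{f\in L^2:\MM_\LL f\in L^p\}$ in the quasi-norm $\|f\|_{h^p_\LL}=\|\MM_\LL f\|_p$.
\end{Definition}

For the Hermite operator this agrees with the space of distributions used in \cite{BL}, in which $L^2\cap h^p_\LL$ is dense by the atomic decomposition of \cite{Dz}. If $f=\sum\lambda_if_i$ in $L^2$, then $\MM_\LL f\le\sum|\lambda_i|\MM_\LL f_i$, and so
\begin{equation}\label{eq:ptri}
\|f\|_{h^p_\LL}^p\le\sum_i|\lambda_i|^p\|f_i\|_{h^p_\LL}^p.
\end{equation}

\begin{Definition}[Atoms]
Let $a$ be supported in $\overline B$ with $\|a\|_2\le|B|^{-1/2}r_B^{-s}$. We call $a$
\begin{enumerate}[\upshape(i)]
\item a \emph{large atom} if $r_B\ge\cro_B$;
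\item a \emph{small atom} if $r_B\le\cro_B$ and $\ip{a,u_{x_B,\alpha}}=0$ for $|\alpha|\le k$;
\item an \emph{$\LL$-atom} if $a=\LL^Mb$, where $b\in D(\LL^M)$ is supported in $\overline B$ and $\|(r_B^2\LL)^jb\|_2\le r_B^{2M}|B|^{-1/2}r_B^{-s}$ for $0\le j\le M$.
\end{enumerate}
The word \emph{atom} on its own refers to {\upshape(i)} or {\upshape(ii)}.
\end{Definition}

Since $s=n(1/p-1)$, the size bound is a constant multiple of $|B|^{1/2-1/p}$. We use the following result of Song and Yan \cite[Theorem 1.3 and its proof]{SY}, valid for all non-negative self-adjoint operators with Gaussian bounds when $2M>s$. \emph{All $\LL$-atoms have uniformly bounded $h^p_\LL$ quasi-norm, and each $f\in L^2\cap h^p_\LL$ is an $L^2$-convergent sum $\sum\lambda_ia_i$ of multiples of $\LL$-atoms with $\sum|\lambda_i|^p\lesi\|f\|_{h^p_\LL}^p$.}

For $r_B\le\cro_B$, let $\Pi_B$ be the orthogonal projection of $L^2(B)$ onto $\PP(x_B)$.

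\begin{Lemma}\label{lem:atoms}
{\upshape(a)} Every large atom satisfies $\|a\|_{h^p_\LL}\lesi1$.

{\upshape(b)} Every $\LL$-atom is a sum of at most two bounded multiples of atoms.
\end{Lemma}

\begin{proof}
(a) On $2B$ use H\"older's inequality and the $L^2$ boundedness of $\MM_\LL$. By (A1), $\cro(y)\lesi r_B$ for $y\in B$. Since $\|a\|_1\le r_B^{-s}$, (A3) with $A=s+1$ gives $\MM_\LL a(x)\lesi r_B|x-x_B|^{-n-s-1}$ outside $2B$. As $(n+s)p=n$, the integral of the $p$th power of this bound is $O(1)$.

(b) We may assume that $r=r_B<\cro_B$. Then
$$|\ip{a,u_\alpha}|=|\ip{b,\LL^Mg_\alpha}|\lesi r^{2M-s}\cro_B^{|\alpha|-2M}.$$
By Proposition \ref{prop:mono}(i),
$$\|\Pi_Ba\|_2\lesi\sum_\alpha r^{-n/2-|\alpha|}|\ip{a,u_\alpha}|\lesi\cro_B^{-n/2-s}\sum_\alpha(r/\cro_B)^{2M-s-|\alpha|-n/2}\lesi\cro_B^{-n/2-s}.$$
So $\Pi_Ba$ is a bounded multiple of a large atom on $B(x_B,\cro_B)$, and $a-\Pi_Ba$ is a small atom.
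\end{proof}

The next lemma is the source of all our lower bounds.

\begin{Lemma}[Bumps at many scales]\label{lem:bump}
Let $x_0\in\RR^n$ and $r>0$, and let $j$ run over a set of integers for which $R_j=2^jr\le\cro(x_0)$. Suppose that $\varphi_j$ vanishes outside $B(x_0,4R_j)$ and that $|(R_j^2\LL)^i\varphi_j|\le1$ for $0\le i\le N$. Then, for all atoms $a$ and all $f\in L^2\cap h^p_\LL$,
$$\sum_j\big|R_j^s\ip{a,\varphi_j}\big|^p\lesi1,\qquad\sum_j\big|R_j^s\ip{f,\varphi_j}\big|^p\lesi\|f\|_{h^p_\LL}^p.$$
\end{Lemma}

\begin{proof}
Let $a$ be an atom on a ball $B$ of radius $t$. By the Cauchy--Schwarz inequality, $R_j^s|\ip{a,\varphi_j}|\lesi(R_j/t)^{s+n/2}$. This controls the sum over $R_j\le Ct$.

Suppose that $R_j>Ct$ and that $B$ meets $B(x_0,4R_j)$. Then $\cro_B\sim\cro(x_0)$. If $C$ is large enough, there is $R\sim R_j$ with $t<R\le\min\{R_j,\cro_B\}$. In particular $a$ is a small atom. Proposition \ref{prop:mono}(ii) on $B(x_B,R)$ gives $R_j^s|\ip{a,\varphi_j}|\lesi(t/R_j)^{\tau-s}$, which controls the rest of the sum.

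The second estimate follows from the first, the decomposition of Song and Yan, and Lemma \ref{lem:atoms}(b).
\end{proof}

\begin{Definition}[Pre-molecules]
Let $0<\delta<\tau-s$ and $r_B\le\cro_B$, and write $R_j=2^jr_B$. We call $f$ a \emph{pre-molecule} for $B$ if
$$\|f\|_{L^2(U_j(B))}\le2^{-j\delta}R_j^{-n/2-s},\qquad j\ge0.$$
Its \emph{moments} are $\mu_\alpha(f)=\ip{f,g_{x_B,\alpha}}$, $|\alpha|\le k$.
\end{Definition}

Constants may depend on $\delta$. Let $J\ge0$ be the largest integer with $R_J\le\cro_B$. The weights of the introduction arise from the relation
\begin{equation}\label{eq:W}
W_{\alpha,v}(B)^v\sim\sum_{j=0}^JR_j^{(s-|\alpha|)v}.
\end{equation}
A pre-molecule satisfies $\int_{U_i(B)}|f|\lesi2^{-i\delta}R_i^{-s}$. For $j\le J$, both $g_\alpha$ and $\phi_{\alpha,R_j}$ equal $u_\alpha$ on $2^jB$ and are $O(|x-x_B|^{|\alpha|})$ everywhere. Summing over $i>j$ and using $|\alpha|\le s$, we get
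\begin{equation}\label{eq:moments}
\Big|\int_{2^jB}fu_\alpha-\mu_\alpha(f)\Big|+\big|\ip{f,\phi_{\alpha,R_j}}-\mu_\alpha(f)\big|\lesi2^{-j\delta}R_j^{|\alpha|-s},\qquad0\le j\le J.
\end{equation}

\begin{Lemma}[Decomposition of a pre-molecule]\label{lem:dec}
Let $f$ be a pre-molecule for $B$, and put
$$\lambda_j=2^{-j\delta}+\sum_{|\alpha|\le k}|\mu_\alpha(f)|R_j^{s-|\alpha|},\qquad0\le j\le J.$$
Then $f\one_{2^JB}=\sum_{j=0}^J\lambda_jA_j$, where each $A_j$ is a sum of two bounded multiples of $\LL$-atoms or large atoms. For $j>J$, the function $2^{j\delta}f\one_{U_j(B)}$ is a bounded multiple of a large atom.
\end{Lemma}

\begin{proof}
The last assertion is immediate. Write $f_j=f\one_{U_j(B)}$, $F_j=f\one_{2^jB}$ and $\Phi_j=\Phi(R_j\sqrt\LL)$. Summation by parts gives
\begin{equation}\label{eq:parts}
F_J=\sum_{j=0}^J(I-\Phi_j)f_j+\sum_{j=0}^{J-1}(\Phi_j-\Phi_{j+1})F_j+\Phi_JF_J.
\end{equation}
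We have $(I-\Phi_j)f_j=\LL^M\big[R_j^{2M}\Psi(R_j\sqrt\LL)f_j\big]$, and $\lambda^{2i}\Psi(\lambda)$ is bounded for $0\le i\le M$. So this term is $O(2^{-j\delta})$ times an $\LL$-atom on $2^{j+1}B$.

For the other terms we claim that, for every even Schwartz function $\Xi$,
\begin{equation}\label{eq:Xi}
\|\Xi(R_j\sqrt\LL)F_j\|_2\lesi\lambda_jR_j^{-n/2-s},\qquad0\le j\le J.
\end{equation}
Let $\|h\|_2=1$ and $\psi=\Xi(R_j\sqrt\LL)h$. By \eqref{eq:2infty}, $|(R_j^2\LL)^i\psi|\lesi R_j^{-n/2}$ for $i\le N$. Proposition \ref{prop:mono}(ii) on $2^jB$ then gives
$$|\ip{F_j,\psi}|\lesi R_j^{-n/2}\Big(\sum_\alpha R_j^{-|\alpha|}\Big|\int_{2^jB}fu_\alpha\Big|+\sum_{i\le j}2^{-i\delta}R_i^{-s}(R_i/R_j)^\tau\Big).$$
The first sum is $O(\lambda_jR_j^{-s})$ by \eqref{eq:moments}. The second is $O(2^{-j\delta}R_j^{-s})$ because $\delta<\tau-s$. This proves \eqref{eq:Xi}.

Now $(\Phi_j-\Phi_{j+1})F_j=\LL^M\big[R_j^{2M}\Theta(R_j\sqrt\LL)F_j\big]$. By \eqref{eq:Xi} with $\Xi(\lambda)=\lambda^{2i}\Theta(\lambda)$, $0\le i\le M$, this is $O(\lambda_j)$ times an $\LL$-atom on $2^{j+2}B$. By \eqref{eq:Xi} with $\Xi=\Phi$, the last term in \eqref{eq:parts} is $O(\lambda_J)$ times a large atom on $2^{J+1}B$.
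\end{proof}

\begin{Proposition}[Pre-molecules in Hardy spaces]\label{prop:molH}
Every pre-molecule $f$ for $B$ belongs to $h^p_\LL$, and
$$1+\|f\|_{h^p_\LL}\sim1+\sum_{|\alpha|\le k}W_{\alpha,p}(B)\,|\mu_\alpha(f)|.$$
\end{Proposition}

\begin{proof}
By Lemmas \ref{lem:dec} and \ref{lem:atoms}(a) and by \eqref{eq:ptri}, $\|f\|_{h^p_\LL}^p\lesi1+\sum_{j\le J}\lambda_j^p$. With \eqref{eq:W} this gives the upper bound. For the lower bound, apply Lemma \ref{lem:bump} to a fixed multiple of $R_j^{-|\alpha|}\phi_{\alpha,R_j}$, $0\le j\le J$. By \eqref{eq:moments},
$$|\mu_\alpha(f)|^p\sum_{j=0}^JR_j^{(s-|\alpha|)p}\lesi\sum_{j=0}^J2^{-j\delta p}+\sum_{j=0}^J\big|R_j^{s-|\alpha|}\ip{f,\phi_{\alpha,R_j}}\big|^p\lesi1+\|f\|_{h^p_\LL}^p.\qedhere$$
\end{proof}

\begin{Remark}[Atomic decomposition]\label{rem:atomic}
A small atom is a bounded multiple of a pre-molecule whose moments vanish. Hence all atoms have uniformly bounded $h^p_\LL$ quasi-norm. By Lemma \ref{lem:atoms}(b), every $f\in L^2\cap h^p_\LL$ is an $L^2$-convergent sum $\sum\lambda_ia_i$ of multiples of atoms with $\sum|\lambda_i|^p\lesi\|f\|_{h^p_\LL}^p$. In particular, an operator $T$ that is bounded on $L^2$ is bounded on $h^p_\LL$ if and only if $\sup_a\|Ta\|_{h^p_\LL}<\infty$, the supremum being over all atoms.
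\end{Remark}

\subsection{Lipschitz spaces}
For $r_B\le\cro_B$ and $F\in L^2(B)$, Hilbert space duality gives
\begin{equation}\label{eq:osc}
r_B^{-s}\osc_B(F)=\sup\{|\ip{F,a}|:a\text{ is a small atom on }B\}.
\end{equation}
This suggests the following Campanato-type definition, which we adopt for general $V$.

\begin{Definition}[Lipschitz spaces]\label{def:lip}
The space $\Lip^s_\LL$ consists of the $G\in L^2_{\rm loc}$ for which
$$\|G\|_{\Lip^s_\LL}=\sup_{a\ \mathrm{atom}}|\ip{G,a}|=\max\Big\{\sup_{r_B\le\cro_B}r_B^{-s}\osc_B(G),\ \sup_{r_B\ge\cro_B}r_B^{-s}\Big(\fint_B|G|^2\Big)^{1/2}\Big\}<\infty.$$
\end{Definition}

Lemma \ref{lem:same} below shows that for the Hermite operator this is the space of \cite{BL}. Since $p\le1$, the functions $\varphi_j$ of Lemma \ref{lem:bump} satisfy
\begin{equation}\label{eq:bumpL}
\Big\|\sum_jc_jR_j^s\varphi_j\Big\|_{\Lip^s_\LL}\lesi\sup_j|c_j|,
\end{equation}
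the sum converging in $L^2$. Taking a single term here and in Lemma \ref{lem:bump}, we get
\begin{equation}\label{eq:g}
\|g_{x_0,\alpha}\|_{\Lip^s_\LL}\lesi\cro(x_0)^{|\alpha|-s},\qquad|\ip{f,g_{x_0,\alpha}}|\lesi\cro(x_0)^{|\alpha|-s}\|f\|_{h^p_\LL}.
\end{equation}

\begin{Proposition}[Pre-molecules against Lipschitz functions]\label{prop:molL}
Let $f$ be a pre-molecule for $B$. Then $Gf\in L^1$ for every $G\in\Lip^s_\LL$, and
$$1+\sup_{\|G\|_{\Lip^s_\LL}\le1}|\ip{G,f}|\sim1+\sum_{|\alpha|\le k}W_{\alpha,1}(B)\,|\mu_\alpha(f)|.$$
The same holds if the supremum is restricted to bounded $G$ with compact support.
\end{Proposition}

\begin{proof}
Let $\|G\|_{\Lip^s_\LL}\le1$. Lemmas \ref{lem:dec} and \ref{lem:atoms}(b) give $\int_{U_j(B)}|Gf|\lesi2^{-j\delta}$ for $j>J$, and $|\ip{G,f\one_{2^JB}}|\lesi\sum_{j\le J}\lambda_j$. With \eqref{eq:W} this is the upper bound. For the lower bound take $G=\sum_{j=0}^JR_j^{s-|\alpha|}\phi_{\alpha,R_j}$. Its norm is $O(1)$ by \eqref{eq:bumpL}, and by \eqref{eq:moments}
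$$\ip{G,f}=\mu_\alpha(f)\sum_{j=0}^JR_j^{s-|\alpha|}+O(1).\qedhere$$
\end{proof}

\begin{Lemma}\label{lem:same}
For $G\in\Lip^s_\LL$ and $t>0$,
\begin{equation}\label{eq:heat}
\|(t\LL)^Me^{-t\LL}G\|_\infty\lesi t^{s/2}\|G\|_{\Lip^s_\LL}.
\end{equation}
In the Hermite setting, $\Lip^s_\LL$ coincides with the Lipschitz space of \cite{BL}, with equivalent norms.
\end{Lemma}

\begin{proof}
Let $f(y)=t^{-s/2}(t\LL)^Me^{-t\LL}(x_0,y)$ and $B=B(x_0,\sqrt t)$. The Gaussian bound gives $\|f\|_{L^2(U_j(B))}\lesi2^{-j}(2^j\sqrt t)^{-n/2-s}$. If $\sqrt t\ge\cro(x_0)$, then $f$ is a sum of large atoms with summable coefficients. Otherwise $f$ is a bounded multiple of a pre-molecule, and
$$|\mu_\alpha(f)|\le t^{-s/2}\|(t\LL)^Mg_\alpha\|_\infty\lesi\cro_B^{|\alpha|-s}\big(\sqrt t/\cro_B\big)^{2M-s}\lesi W_{\alpha,1}(B)^{-1}.$$
In either case $|\ip{G,f}|\lesi\|G\|_{\Lip^s_\LL}$, which is \eqref{eq:heat}.

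In the Hermite setting we use three facts from \cite[Section 2.2]{BL} about the space defined there. It is the dual of $h^p_\LL$. For $s>0$ it consists of the $G$ with $(1+|x|)^{-\gamma}G\in L^2$ for some $\gamma$ and with $\sup_tt^{-s/2}\|(t\LL)^Me^{-t\LL}G\|_\infty<\infty$, this supremum being an equivalent norm. For $s=0$ it is $\bmo_\LL$, normed by mean oscillations together with the means of $|G|$ over balls with $r_B\ge\cro_B$. The first fact and Remark \ref{rem:atomic} show that it embeds in our space. For the reverse embedding, note that $\fint_{B(0,R)}|G|^2\lesi R^{2s}\|G\|_{\Lip^s_\LL}^2$ for $R\ge1$. Then use \eqref{eq:heat} if $s>0$, and the Cauchy--Schwarz inequality if $s=0$.
\end{proof}

\begin{Remark}[Ordinary monomials fail for rough potentials]\label{rem:rough}
Let $V=1+\one_{\{x_1>0\}}$, which satisfies (A1)--(A3) with constant $\cro$, and let $s>2$. Then no $\eta\in C_0^\infty$ that equals $1$ near the origin belongs to $\Lip^s_\LL$. Indeed, \eqref{eq:heat} would make the integral in
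$$\LL\eta=c\int_0^\infty\LL(t\LL)^Me^{-t\LL}\eta\,\frac{dt}t$$
converge uniformly at $t=0$, and it always does so at $t=\infty$. The integrand is continuous in $x$, being bounded with bounded Laplacian. So $\LL\eta$ would be continuous, whereas $\LL\eta=V$ near the origin. Hence the identity operator fails \eqref{eq:BL} if ordinary monomials and smooth cut-offs are used.
\end{Remark}

\section{Proofs of the main results}\label{sec:proofs}

We first record what is needed from the kernel.

\begin{Lemma}[Regularity]\label{lem:reg}
Condition \eqref{eq:reg} holds, with some exponent greater than $s$, in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item We are in the Hermite setting and $T\in\CZO_{(2)}(m,\ve)$ with $m+\ve>s$.
\item The kernel satisfies \eqref{eq:Lreg} with $\sigma>s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $r_B\le\cro_B$ and $d=|x-x_B|\ge4r_B$.

(a) Here $m\ge k$. On $B(x_B,d/4)$, the function $K(x,\cdot)$ is $O(d^{-n})$. It differs there from its Taylor polynomial of degree $m$ at $x_B$ by $O\big(d^{-n}(|y-x_B|/d)^{m+\ve}\big)$. So this polynomial is $O(d^{-n})$ on that ball, and its coefficient of $(y-x_B)^\gamma$ is $O(d^{-n-|\gamma|})$. Discarding the terms of degree greater than $k$ gives \eqref{eq:reg} with exponent $\min\{m+\ve,k+1\}$.

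(b) Let $\sigma'=\min\{\sigma,\tau\}$ and $R=\min\{d/4,\cro_B\}\ge r_B$. On $B(x_B,R)$ we have $\cro(y)\sim\cro_B$, so $|(R^2\LL_y)^jK(x,y)|\lesi d^{-n}(R/d)^{\sigma'}$ for $j\le N$. By Proposition \ref{prop:mono}(ii), the left side of \eqref{eq:reg} is at most a constant times $d^{-n}(R/d)^{\sigma'}(r_B/R)^\tau\le d^{-n}(r_B/d)^{\sigma'}$.
\end{proof}

Decay of the kernel will be used only through the following property.
\begin{enumerate}[\upshape(D)]
\item For every large atom $a$ we have $Ta=\sum\lambda_ia_i$, where the $a_i$ are large atoms carried by pairwise disjoint sets and $\sum|\lambda_i|^p\lesi1$.
\end{enumerate}
Transposition replaces $\cro(y)$ by $\cro(x)$ in \eqref{eq:decay}, so we need two versions of the next lemma.

\begin{Lemma}[Decay]\label{lem:D}
Let $T$ be bounded on $L^2$ and let $\sigma>s$. Then {\upshape(D)} holds if {\upshape(a)} the kernel satisfies \eqref{eq:decay}, or if {\upshape(b)} we are in the Hermite setting and the kernel satisfies \eqref{eq:decay} with $\cro(x)$ in place of $\cro(y)$.
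\end{Lemma}

\begin{proof}
Let $a$ be a large atom on $B$, and write $r=r_B$, $d=|x-x_B|$. By $L^2$ boundedness, $\one_{2B}Ta$ is a bounded multiple of a large atom.

(a) Since $\cro(y)\lesi r$ on $B$, we have $|Ta(x)|\lesi r^{\sigma-s}d^{-n-\sigma}$ outside $2B$. Hence $\one_{U_j(B)}Ta$ is $O(2^{-j(\sigma-s)})$ times a large atom on $2^jB$.

(b) Now $|Ta(x)|\lesi r^{-s}\cro(x)^\sigma d^{-n-\sigma}$ outside $2B$. On the set where $\cro(x)\le2\cro_B$ we argue as in (a). Put $Y=1+|x_B|$, so that $r\ge1/Y$. On the remaining set $1+|x|<Y/2$, so $d>Y/2$ and
$$|Ta(x)|\lesi Y^{s-n-\sigma}(1+|x|)^{-\sigma}.$$
Split this set into the pieces where $2^i\le1+|x|<2^{i+1}$, with $1\le2^i\le Y$. On the $i$th piece, $Ta$ is a multiple of a large atom on $B(0,2^{i+1})$, with coefficient at most a constant times $Y^{s-n-\sigma}2^{i(n+s-\sigma)}\le2^{-i(\sigma-s)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:schr}}
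The argument applies to both settings of Section \ref{sec:spaces}. In part (b) we assume only (D), which follows from \eqref{eq:decay} by Lemma \ref{lem:D}(a).

Let $a$ be a small atom on $B$. For $j\le2$, the $L^2$ boundedness of $T$ gives $\|Ta\|_{L^2(U_j(B))}\lesi r_B^{-n/2-s}$. For $j\ge3$ and $x\in U_j(B)$, the cancellation of $a$ and \eqref{eq:reg} give
$$|Ta(x)|\lesi r_B^{\sigma-s}(2^jr_B)^{-n-\sigma}=2^{-j(\sigma-s)}(2^jr_B)^{-n-s}.$$
Thus $Ta$ is a bounded multiple of a pre-molecule for $B$, with $\delta=\frac12(\min\{\sigma,\tau\}-s)$. Its moments are $\mu_\alpha(Ta)=\ip{a,T^*g_{x_B,\alpha}}$. By \eqref{eq:osc}, for $0<v\le1$,
\begin{equation}\label{eq:key}
T^*\text{ satisfies }C(s,v)\iff\sup_{a\text{ small}}\ \sum_{|\alpha|\le k}W_{\alpha,v}(B)\,|\mu_\alpha(Ta)|<\infty.
\end{equation}

{\it Part (a).} By \eqref{eq:key} and Proposition \ref{prop:molH}, $T^*$ satisfies $C(s,p)$ if and only if $\|Ta\|_{h^p_\LL}\lesi1$ for all small atoms. The function $\cro(x_0)^{-n-s-|\alpha|}u_{x_0,\alpha}\one_{B(x_0,\cro(x_0))}$ is a bounded multiple of a large atom. So both conditions are necessary.

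Conversely, assume both. By Remark \ref{rem:atomic} it remains to bound $\|Ta\|_{h^p_\LL}$ for a large atom $a$ on a ball $B$. Suppose first that $r_B=\cro_B$. Then $a-\Pi_Ba$ is a small atom. By Proposition \ref{prop:mono}(i), $\Pi_Ba=\one_B\sum c_\alpha u_\alpha$ with $|c_\alpha|\lesi\cro_B^{-n-s-|\alpha|}$. So \eqref{eq:size} gives $\|Ta\|_{h^p_\LL}\lesi1$.

In general, $\cro(x)\lesi r_B$ on $B$. The Vitali lemma gives a countable cover of $B$ by balls $B_i=B(x_i,\cro(x_i))$, $x_i\in B$, such that the balls $\frac15B_i$ are disjoint. Hence $\sum|B_i|\lesi|B|$. Partition $B$ into sets $E_i\subset B_i$. Then $a\one_{E_i}=\lambda_ia_i$, where $a_i$ is a large atom on $B_i$ and $\lambda_i\sim\|a\|_{L^2(E_i)}|B_i|^{1/p-1/2}$. By H\"older's inequality,
$$\sum_i\lambda_i^p\lesi\|a\|_2^p\Big(\sum_i|B_i|\Big)^{1-p/2}\lesi1.$$
The first case and \eqref{eq:ptri} complete the proof of (a).

{\it Part (b).} Property (D) and Lemma \ref{lem:atoms}(a) give $\|Ta\|_{h^p_\LL}\lesi1$ for large atoms, and hence \eqref{eq:size}. Property (D) also gives
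\begin{equation}\label{eq:largeL}
\int|G|\,|Ta|\lesi\|G\|_{\Lip^s_\LL}\qquad\text{for all large atoms }a.
\end{equation}
Every compactly supported $h\in L^2$ is a multiple of a large atom. So the formula $\ip{T^*G,h}=\ip{G,Th}$ defines $T^*G\in L^2_{\rm loc}$ for every $G\in\Lip^s_\LL$, consistently with the action of $T^*$ on $L^2$. By Definition \ref{def:lip} and \eqref{eq:largeL}, $T^*$ is bounded on $\Lip^s_\LL$ if and only if $|\ip{G,Ta}|\lesi\|G\|_{\Lip^s_\LL}$ for all small atoms $a$. By Proposition \ref{prop:molL} and \eqref{eq:key}, this is equivalent to $C(s,1)$.

{\it Part (c).} If $s\notin\NN_0$, the case $|\alpha|=s$ does not occur. Hence \eqref{eq:BL} with $\omega=s$ implies $C(s,v)$ for every $v$. Conversely, if $T^*$ is bounded on $\Lip^s_\LL$, then \eqref{eq:BL} follows from the first estimate in \eqref{eq:g}. If $T$ is bounded on $h^p_\LL$, the second estimate gives $|\ip{T^*g_{x_0,\alpha},a}|\lesi\cro(x_0)^{|\alpha|-s}$ for every atom $a$, which is again \eqref{eq:BL}. \qed

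\subsection{Proofs of Theorems \ref{thm:hardy} and \ref{thm:lip}}
We use the preceding proof in the Hermite setting, where Lemma \ref{lem:same} identifies the Lipschitz spaces. For Theorem \ref{thm:hardy}, Lemma \ref{lem:reg}(a) supplies \eqref{eq:reg}, and Lemma \ref{lem:D}(a) supplies (D) when $T\in\HCZO_{(2)}(m,\ve)$.

For Theorem \ref{thm:lip}, the operator $T^*$ belongs to $\CZO_{(2)}(m,\ve)$, so it satisfies \eqref{eq:reg}. It satisfies (D) by Lemma \ref{lem:D}(b). Now apply parts (b) and (c) of the preceding proof with $T^*$ in place of $T$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
The examples have the form
\begin{equation}\label{eq:example}
Tf=\sum_{j\ge10}c_j2^{jn}\ip{f,\psi(2^j\cdot)}\,\nu(2^j\cdot),\qquad K(x,y)=\sum_{j\ge10}c_j2^{jn}\nu(2^jx)\psi(2^jy).
\end{equation}
Here $(c_j)$ is bounded, $\psi$ and $\nu$ are real, bounded and supported in $B(0,4)$, and the functions $\nu(2^j\cdot)$ have disjoint supports. The Gram matrix of the functions $2^{jn/2}\psi(2^j\cdot)$ has entries $O(2^{-|i-j|n/2})$, so $T$ is bounded on $L^2$. On the support of the $j$th term of $K$ we have $|x-y|\lesi2^{-j}$, so $|K(x,y)|\lesi|x-y|^{-n}$. Since $K$ has compact support, $T$ and $T^*$ satisfy \eqref{eq:decay} for every $\sigma$. For the same reason $T$ satisfies \eqref{eq:size}.

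{\it Parts (a) and (b).} Here $s=k$. Choose $\nu,\psi\in C_0^\infty(\{1<|x|<2\})$ with $\psi\ne0$ and
$$\int x^\beta\nu=0\quad(|\beta|<k),\qquad\int x_1^k\nu=1,\qquad\int x^\beta\psi=0\quad(|\beta|\le k).$$
Then $|\partial_x^\beta\partial_y^\gamma K|\lesi|x-y|^{-n-|\beta|-|\gamma|}$ for all $\beta,\gamma$, so $T$ and $T^*$ lie in all the classes $\HCZO_{(i)}(m,\ve)$. Put $m_j(G)=2^{j(n+k)}\ip{G,\nu(2^j\cdot)}$. Then $T^*G=\sum_jc_jm_j(G)2^{-jk}\psi(2^j\cdot)$, and \eqref{eq:bumpL} gives
\begin{equation}\label{eq:mj}
\|T^*G\|_{\Lip^s_\LL}\lesi\sup_j|c_jm_j(G)|.
\end{equation}
By Taylor's formula, $|m_j(g_{x_0,\alpha})|\lesi1$ if $|x_0|\le3$, while $m_j(g_{x_0,\alpha})=0$ if $|x_0|>3$. So $T^*$ satisfies \eqref{eq:BL} with $\omega=s$.

Next take $\alpha=(k,0,\dots,0)$, for which $m_j(g_{0,\alpha})=1$. A fixed multiple $a_j$ of $2^{j(n+k)}\psi(2^j\cdot)$ is a small atom on $B(0,2^{1-j})$, and $|\ip{a_j,T^*g_{0,\alpha}}|\sim|c_j|$. Therefore
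\begin{equation}\label{eq:cj}
T^*\text{ satisfies }C(s,v)\ \Longrightarrow\ |c_j|\lesi j^{-1/v}.
\end{equation}
With $c_j=1$, both $C(s,p)$ and $C(s,1)$ fail. Theorems \ref{thm:hardy} and \ref{thm:lip} then give (a).

For (b) take $c_j=1/j$. Since $p<1$, \eqref{eq:cj} shows that $T$ is unbounded on $h^p_\LL$. The function $2^{j(n+k)}\nu(2^j\cdot)$ is a bounded multiple of a pre-molecule for $B(0,2^{1-j})$. Its moments vanish for $|\alpha|<k$ and are $O(1)$ for $|\alpha|=k$. Proposition \ref{prop:molL} gives $|m_j(G)|\lesi j\|G\|_{\Lip^s_\LL}$, so $T^*$ is bounded on $\Lip^s_\LL$ by \eqref{eq:mj}.

{\it Part (c).} Take $c_j=1$ and $\psi(y)=(y_1)_+^s\chi(2y)$. Let $\nu\in C_0^\infty(\{2<|x|<4\})$ be non-zero, with vanishing moments up to order $k$. The derivatives of order $m$ of $\psi$ are H\"older continuous of order $\ve$. For a given $x$ at most one term of $K$ is non-zero, say the $j$th. If $|x-y|>2|y-y'|$ and this term is not identically zero near both $y$ and $y'$, then $|x-y|\lesi2^{-j}$. It follows that $T\in\HCZO_{(2)}(m,\ve)$ and $T^*\in\HCZO_{(1)}(m,\ve)$.

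The range of $T^*$ is supported in $B(0,2^{-10})$. Suppose that $B$ meets this ball and $r_B\le\cro_B$. If $r_B\le\frac1{10}$, then $g_{x_B,\alpha}$ is a polynomial of degree at most $k$ on $B(0,\frac12)$, so $T^*g_{x_B,\alpha}=0$. If $r_B>\frac1{10}$, then $r_B\sim\cro_B\sim1$ and the quantity in \eqref{eq:C} is $O(1)$ by $L^2$ boundedness. Thus $C(s,v)$ holds for every $v$.

Since $(y_1)_+^s$ is not a polynomial on $B(0,1)$, there is a small atom $a_0$ on that ball with $c=\int a_0(y)(y_1)_+^s\,dy\ne0$. For $i>10$ put
$$a_i=2^{i(n+s)}a_0(2^i\cdot),\qquad G_i=\sum_{j=10}^{i-1}2^{-js}\nu(2^j\cdot).$$
Then $a_i$ is a small atom, and $\ip{a_i,\psi(2^j\cdot)}=c\,2^{js}$ for $j<i$. Hence
$$\ip{G_i,Ta_i}=c\,(i-10)\int\nu^2,$$
which is unbounded in $i$. On the other hand, \eqref{eq:bumpL} and Lemma \ref{lem:bump} give $\|G_i\|_{\Lip^s_\LL}\lesi1$ and $|\ip{G_i,f}|\lesi\|f\|_{h^p_\LL}$, uniformly in $i$. So $T^*$ is unbounded on $\Lip^s_\LL$ and $T$ is unbounded on $h^p_\LL$. \qed

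\section{Applications}\label{sec:app}

\subsection{Pointwise multipliers}
Multiplication by a bounded function has kernel $K=0$, so Theorem \ref{thm:schr} characterises the bounded pointwise multipliers for every $\LL$ and every $s$. For the Hermite operator only the test with $\alpha=0$ is needed.

\begin{Theorem}[Multipliers of Hermite endpoint spaces]
Let $\LL$ be the Hermite operator, $0<p<1$ and $b\in L^\infty$. Multiplication by $b$ is bounded on $h^p_\LL$ if and only if it is bounded on $\Lip^s_\LL$, and this happens if and only if
\begin{equation}\label{eq:mult}
\osc_B(b)\lesi(r_B/\cro_B)^s\qquad\text{whenever }r_B\le\cro_B.
\end{equation}
\end{Theorem}

\begin{proof}
Since $s>0$, the case $\alpha=0$ of $C(s,v)$ is \eqref{eq:mult}. It remains to deduce the cases $1\le|\alpha|\le k$. Write $r=r_B$, $\cro=\cro_B$, and let $P_j=\Pi_{2^jB}b$ for $0\le j\le J$. The coefficient of $(x-x_B)^\beta$ is $O(\cro^{-|\beta|})$ in $P_J$, and by \eqref{eq:mult} it is $O\big((R_j/\cro)^sR_j^{-|\beta|}\big)$ in $P_j-P_{j+1}$. So in $P_0$ it is $O\big(\cro^{-|\beta|}\log(e\cro/r)\big)$. Discarding the terms of degree greater than $k$ in $(x-x_B)^\alpha P_0$, we get
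$$\osc_B\big((\cdot-x_B)^\alpha b\big)\lesi\cro^{|\alpha|}\Big[\Big(\frac r\cro\Big)^{s+|\alpha|}+\Big(\frac r\cro\Big)^{k+1}\log\frac{e\cro}r\Big].$$
Both exponents exceed $s$, so $C(s,v)$ holds for every $v$.
\end{proof}

\subsection{Pseudo-multipliers}
Assume (A1)--(A3), and let $b(x,t)$ be bounded and measurable. The pseudo-multiplier of Laplace transform type with symbol $b$ has kernel
$$K(x,y)=\int_0^\infty b(x,t)\,t\LL e^{-t\LL}(x,y)\,\frac{dt}t.$$
No smoothness is required of $V$ or of $b$ in the next statement.

\begin{Theorem}[Pseudo-multipliers on endpoint spaces]
Let $T$ be bounded on $L^2$ with the kernel above. For every $0<p\le1$, $T$ is bounded on $h^p_\LL$ if and only if $T^*$ satisfies $C(s,p)$, and $T^*$ is bounded on $\Lip^s_\LL$ if and only if it satisfies $C(s,1)$.
\end{Theorem}

\begin{proof}
Let $d=|x-y|$ and $\sigma>s$. Since $1+d/\cro(y)\le(1+d/\sqrt t)(1+\sqrt t/\cro(y))$, the heat kernel bounds give
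$$|\LL_y^jK(x,y)|\lesi\int_0^\infty t^{-n/2-j}e^{-d^2/ct}\Big(1+\frac{\sqrt t}{\cro(y)}\Big)^{-\sigma}\frac{dt}t\lesi d^{-n-2j}\Big(1+\frac d{\cro(y)}\Big)^{-\sigma}.$$
This is \eqref{eq:Lreg}. Apply Lemma \ref{lem:reg}(b) and Theorem \ref{thm:schr}.
\end{proof}

\appendix
\section{Construction of the generalised monomials}\label{app}

We prove Proposition \ref{prop:mono} in the Schr\"odinger setting. Replace $\cro$ by $\kappa\cro$. For small $\kappa$, (A1) gives $\cro(y)\sim\cro(x)$ when $|x-y|\le8\cro(x)$. Translate and dilate so that $B(x_0,4\cro(x_0))$ becomes the unit ball $\BB$. By (A2), the rescaled potential, still called $V$, satisfies $\|V\|_{L^q(\BB)}\le\theta$ with $\theta\lesi\kappa^{2-n/q}$. Thus $\theta$ is as small as we wish.

Fix $0<\eta<\min\{1,2-n/q\}$. For $a\ge0$ put
$$\|w\|_{(a)}=\big\||x|^{-a}w\big\|_{L^\infty(\BB)},\qquad[f]_a=\sup_{0<r\le1}r^{2-a}\Big(\fint_{B(0,r)}|f|^q\Big)^{1/q}.$$
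Both quantities are non-decreasing in $a$, and
\begin{equation}\label{eq:norms}
[f]_{a+2}\lesi\|f\|_{(a)},\qquad[Vw]_{a+\eta}\lesi\theta\|w\|_{(a)}.
\end{equation}

\subsection{A right inverse of the Laplacian}

\begin{Lemma}\label{lem:E}
For each non-integer $a>0$ there is a real linear operator $E_a$ such that $-\Delta E_af=f$ in $\BB$ and $\|E_af\|_{(a)}\lesi[f]_a$ whenever $[f]_a<\infty$.
\end{Lemma}

\begin{proof}
Let $\Gamma$ be the standard fundamental solution of $-\Delta$, let $\ell=\floor a$ and $[f]_a=1$, and extend $f$ by zero outside $\BB$. Put
$$E_af(x)=\int\Big(\Gamma(x-y)-\sum_{|\beta|\le\ell}\frac{x^\beta}{\beta!}\partial^\beta\Gamma(-y)\Big)f(y)\,dy.$$
The subtracted polynomial is harmonic in $x$. Its coefficients are integrable against $f$ by the estimates below, so $-\Delta E_af=f$. We use $\int_{B(0,r)}|f|\lesi r^{n+a-2}$ and sum over dyadic shells.

For $|y|>2|x|$ the kernel is $O(|x|^{\ell+1}|y|^{1-n-\ell})$. This region contributes $O(|x|^a)$ because $a<\ell+1$. For $|y|\le2|x|$, a term with $1\le|\beta|\le\ell$ is $O(|x|^{|\beta|}|y|^{2-n-|\beta|})$. It contributes $O(|x|^a)$ because $|\beta|<a$.

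Finally, $\Gamma(x-y)-\Gamma(-y)$ is homogeneous of degree $2-n$ in $(x,y)$ in every dimension, and $\Gamma\in L^{q'}_{\rm loc}$ since $q>\max\{1,n/2\}$. So the $L^{q'}(B(0,2|x|))$ norm of this difference is $O(|x|^{2-n/q})$. The $L^q$ norm of $f$ on the same ball is $O(|x|^{a-2+n/q})$. H\"older's inequality completes the proof.
\end{proof}

\subsection{The monomials, and proof of (i)}
We construct a linear map $P\mapsto P^\LL$ on polynomials of degree at most $k$ such that, for $P$ homogeneous of degree $d$,
\begin{equation}\label{eq:PL}
\LL P^\LL=(-\Delta P)^\LL\ \text{ in }\BB,\qquad\|P^\LL-P\|_{(d+\eta)}\lesi\theta\|P\|.
\end{equation}
Here $\|P\|$ is the largest modulus of a coefficient of $P$. We use induction on $d$. Set $P^\LL=P+w$, where $w$ solves
$$w=E_{d+\eta}\big((-\Delta P)^\LL+\Delta P-VP-Vw\big).$$
The expression $(-\Delta P)^\LL+\Delta P$ vanishes if $d\le1$. By the induction hypothesis and \eqref{eq:norms},
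$$[(-\Delta P)^\LL+\Delta P-VP]_{d+\eta}\lesi\theta\|P\|.$$
The map $w\mapsto E_{d+\eta}(Vw)$ has norm $O(\theta)$ for $\|\cdot\|_{(d+\eta)}$. For small $\theta$ there is therefore a unique solution $w$. It is linear in $P$ and satisfies the estimate in \eqref{eq:PL}. Applying $-\Delta$ to the equation for $w$ gives the identity in \eqref{eq:PL}.

In the original variables we define
$$u_{x_0,\alpha}(x)=(4\cro(x_0))^{|\alpha|}\,(z^\alpha)^\LL,\qquad z=\frac{x-x_0}{4\cro(x_0)}.$$
Then $|u_\alpha(x)-(x-x_0)^\alpha|\lesi\theta|x-x_0|^{|\alpha|}$. For small $\theta$, property (i) follows from the same property of ordinary monomials. By \eqref{eq:PL}, all the functions $\LL^ju_\alpha$ are bounded, and $\LL^Mu_\alpha=0$.

\subsection{Proof of (ii)}
For $0<R\le1$, the functions $R^{-d}P^\LL(Rx)$ satisfy \eqref{eq:PL} for the potential $R^2V(Rx)$, whose $L^q(\BB)$ norm is again at most $\theta$. We shall use nothing else about them, so we may assume that the ball in (ii) is $\BB$. It suffices to prove the following claim and to take $\ell=N$, $a=\tau$.

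\smallskip
\emph{Let $\ell\ge1$, and let $a$ be a non-integer with $0<a<\min\{2\ell,k+1\}$. If $|\LL^j\psi|\le1$ on $\BB$ for $0\le j\le\ell$, then there is a polynomial $P$ of degree at most $\floor a$ with $\|P\|\lesi1$ and $\|\psi-P^\LL\|_{(a)}\lesi1$.}
\smallskip

We argue by induction on $\ell$. If $a<2$, let $P_0=0$. If $a>2$, the induction hypothesis applied to $\LL\psi$ gives $Q$ of degree at most $\floor a-2$ with $\|Q\|\lesi1$ and $\|\LL\psi-Q^\LL\|_{(a-2)}\lesi1$. In this case choose $P_0$ of degree at most $\floor a$ with $-\Delta P_0=Q$ and $\|P_0\|\lesi1$. In both cases $w=\psi-P_0^\LL$ satisfies
\begin{equation}\label{eq:boot}
\|w\|_{(b)}\lesi1,\qquad[\LL w]_a\lesi1
\end{equation}
with $b=0$.

Suppose that \eqref{eq:boot} holds for some $0\le b<a$, and let $b'$ be a non-integer with $b<b'\le\min\{a,b+\eta\}$. Since $-\Delta w=\LL w-Vw$, \eqref{eq:norms} gives $[\Delta w]_{b'}\lesi1$. By Lemma \ref{lem:E}, the function $h=w-E_{b'}(-\Delta w)$ is harmonic in $\BB$, with $\|w-h\|_{(b')}\lesi1$ and $\|h\|_{(b)}\lesi1$. Let $H$ be its Taylor polynomial of degree $\floor{b'}$ at $0$. Then $H$ is harmonic, $\|H\|\lesi1$ and $\|h-H\|_{(b')}\lesi1$.

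Since $h=O(|x|^b)$, every non-zero homogeneous part of $H$ has degree $d\ge b$, so that $d+\eta\ge b'$. By \eqref{eq:PL}, $\|H^\LL-H\|_{(b')}\lesi1$ and $\LL H^\LL=0$. Hence $w-H^\LL$ satisfies \eqref{eq:boot} with $b'$ in place of $b$. After a number of such steps depending only on $a$ and $\eta$, we reach $b=a$. This proves the claim.

\subsection{Proof of (iii)}
We return to the original variables and first justify an integration by parts. Suppose that $w$ and $\LL w$ are bounded on an open set $\Omega$, and that $b\in D(\LL)$ has compact support in $\Omega$. Then $\Delta w\in L^q_{\rm loc}(\Omega)$, so $w\in W^{2,q}_{\rm loc}(\Omega)\subset W^{1,2}_{\rm loc}(\Omega)$. Hence $\zeta w$ lies in the form domain of $\LL$ for every $\zeta\in C_0^\infty(\Omega)$. Approximating $b$ in the form norm by test functions supported in a fixed compact subset of $\Omega$, we get $\ip{\LL b,w}=\ip{b,\LL w}$.

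For $B=B(x_0,R)$ with $R\le\cro(x_0)$, define
$$\phi_{\alpha,R}=\Phi(R\sqrt\LL)\big(u_\alpha\one_{3B}\big).$$
This function belongs to $D(\LL^M)$ and vanishes outside $4B$. The bounds in (iii) follow from \eqref{eq:2infty} and (i). Finally, let $h\in L^2$ be supported in $B$ and put $b=R^{2M}\Psi(R\sqrt\LL)h$. Then $b\in D(\LL^M)$ is supported in $\overline{2B}$, and $h-\Phi(R\sqrt\LL)h=\LL^Mb$. Integrating by parts $M$ times in $3B$, we obtain
$$\ip{u_\alpha-\phi_{\alpha,R},h}=\ip{u_\alpha,\LL^Mb}=\ip{\LL^Mu_\alpha,b}=0.$$
So $\phi_{\alpha,R}=u_\alpha$ on $B$, and the proof of Proposition \ref{prop:mono} is complete. \qed

\end{document}
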